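\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{\textbf{Remark}}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\Pt}{\widetilde P}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Constant coefficient operators and $H=W$]
{Constant coefficient operators, hypoellipticity, and the Meyers--Serrin theorem}
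\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the constant coefficient operators $P(D)$ for which the
Meyers--Serrin theorem, $H=W$, is true in $L^2$. Smooth functions are
dense in $\{u\in L^2(\Omega): P(D)u\in L^2(\Omega)\}$ for every open set
$\Omega$ if and only if $P$ is hypoelliptic in the variables on which it
depends. H\"ormander showed in 1955 that this condition is sufficient; we
show that it is necessary. As applications we characterize
hypoellipticity by the density of smooth solutions, and we show that a
real second order operator satisfies $H=W$ on every open set exactly when
its principal part is semi-definite.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

This paper is concerned with approximation by smooth functions in the
domain of a differential operator. Given a polynomial $P$ on $\R^n$ with
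complex coefficients and an open set $\Omega$, there are two natural ways
to make $P(D)$ into a closed operator on $L^2(\Omega)$ without imposing
boundary conditions. The weak definition uses the space
\[ W_P(\Omega)=\{u\in L^2(\Omega): P(D)u\in L^2(\Omega)\}, \]
with derivatives taken in the sense of distributions. The strong
definition uses $H_P(\Omega)$, the closure of
$C^\infty(\Omega)\cap W_P(\Omega)$ in the graph norm. The comparison of
weak and strong definitions goes back to Friedrichs~\cite{F}, who used
mollifiers to treat first order operators. The best known result of this
kind is the theorem of Meyers and Serrin~\cite{MS}, that $H=W$ for the
Sobolev spaces on an arbitrary open set. (For variable coefficients,
boundary conditions and manifolds, see~\cite{GGP,H61,LP,Mo}.)

For a general constant coefficient operator, the question of whether
$H_P(\Omega)=W_P(\Omega)$ was raised by H\"ormander~\cite{H55}. He proved
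that equality holds for every $\Omega$ if $P$ is of \emph{local type},
that is, if $W_P(\Omega)$ is preserved by multiplication by test
functions. He also identified these operators: they are the ones that
become hypoelliptic when the variables that do not appear in them are
discarded. The heat operator is of local type; the wave and
Schr\"odinger operators are not. He returned to the question
in~\cite{H58}, where the operator is arbitrary but the boundary is
assumed to be regular. Some hypothesis is needed: there are elementary
counter-examples for the wave operator in the plane, and we claim no
novelty for these (see Example~\ref{example:plane}). However, to the best
of our knowledge it has remained open which operators satisfy $H=W$ on
every open set.

Our main result, Theorem~\ref{thm:main}, settles this problem: \emph{we
have $H_P(\Omega)=W_P(\Omega)$ for every open set $\Omega$ if and only if
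$P$ is of local type.} There is no restriction on the order, the
dimension, or the multiplicity of the characteristics. Moreover, if $P$
depends on all of the variables and is not hypoelliptic, then any bounded
domain becomes a counter-example once a suitable compact, totally
disconnected set $K$ of measure zero is removed from it.

The idea of the proof is as follows. A function $u$ in the weak domain on
the complement of $K$ leaves a charge on $K$, namely the part of $P(D)u$
supported there. If $u$ is smooth off $K$, then the Fourier transform of
its charge tends to zero along any sequence of zeros of $P$ that goes to
infinity within a bounded distance of $\R^n$. We construct $K$ so that
along one such sequence the Fourier transform of \emph{every} charge
converges to its value at a fixed point. The difficulty is that $K$ must
be large enough to carry a charge, and yet so small that the relevant
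exponentials are almost indistinguishable on it. Charges need not be
measures, and the norm that governs them has, in general, neither a
positive kernel nor any homogeneity. We replace potential theory by
resolution of singularities, which locates the frequencies that dominate
this norm, and by interpolation at random points.

We give two applications. The first is a characterization of
hypoellipticity: for an operator that depends on all of the variables, if
the smooth solutions of $P(D)u=0$ are dense among the $L^2$ solutions on
every bounded domain, then every solution is smooth. The second is an
explicit answer for homogeneous operators and for real operators of
second order.

We have arranged the material in the following way.
Section~\ref{section:weights} contains the facts we need about
polynomials and the weights associated to them. In
Section~\ref{section:domains} we recall why $H=W$ for operators of local
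type, and we define the charge. In Section~\ref{section:growth} we find
the dominant frequencies and relate them to the zeros of $P$.
Section~\ref{section:thin} contains the construction of $K$. We prove the
main theorem in Section~\ref{section:H=W}, and
Section~\ref{section:applications} is devoted to applications and
examples.

Our notation is standard. We write $D=-i\partial$,
$P^{(\alpha)}=\partial^\alpha P$, and
$\hat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$; if $u$ has compact support,
$\hat u$ is defined on all of $\C^n$. The polynomial $P$ is always
non-constant, and $m$ is its degree. By $\overline P$ we mean the
polynomial with conjugate coefficients. A domain is a non-empty,
connected open set. The notation $A\lesssim B$ means that $A\leq CB$, and
$A\approx B$ means that this holds in both directions. In
Sections~\ref{section:growth} and~\ref{section:thin} there is a large
parameter $T$; constants never depend on $T$, but they may depend on
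anything that was fixed before it.

\section{Polynomial weights}
\label{section:weights}

Except for Lemma~\ref{lemma:complete}, whose short proof we include, we
only quote the results in this section. They can be found in~\cite{H55}
and~\cite[Chapters~X and~XI]{H83}.

Define the weight
\[ \Pt(\xi)=\Big(\sum_\alpha |P^{(\alpha)}(\xi)|^2\Big)^{1/2},
\qquad \xi\in\R^n. \]
Then $\Pt^2$ is a polynomial, $1\lesssim \Pt(\xi)\lesssim(1+|\xi|)^m$,
and by Taylor's formula,
\begin{equation} \label{eqn:temperate}
\Pt(\xi+\eta)\lesssim (1+|\eta|)^m\Pt(\xi).
\end{equation}
Let $\B$ and $\B^*$ be the Hilbert spaces of tempered distributions with
norms
\[ \|f\|_\B=(2\pi)^{-n/2}\|\Pt\hat f\|_2, \qquad
\|\sigma\|_{\B^*}=(2\pi)^{-n/2}\|\hat\sigma/\Pt\|_2. \]
They are dual under the pairing $(\sigma,f)$ that extends the inner
product of $L^2$. If $u\in L^2(\R^n)$, then
$\|u\|_{\B^*}+\|P(D)u\|_{\B^*}\lesssim\|u\|_2$. Multiplication by a
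function in $C_c^\infty(\R^n)$ is bounded on both spaces, as it is for
any weight that satisfies an inequality of the
form~\eqref{eqn:temperate}.

H\"ormander's inequality states that if $\Omega$ is bounded, then
\begin{equation} \label{eqn:hormander}
\|\vp\|_\B\leq C(P,\Omega)\|P(D)\vp\|_2, \qquad \vp\in C_c^\infty(\Omega).
\end{equation}
Since $P$ and $\overline P$ have the same weight, we may replace $P$ by
$\overline P$ on the right.

The polynomial $P$ is hypoelliptic if every distributional solution of
$P(D)u=0$ is smooth. This is the case if and only if for every $A$ the
set
\begin{equation} \label{eqn:zeros}
\{\zeta\in\C^n : P(\zeta)=0,\ |\im\zeta|\leq A\}
\end{equation}
is bounded. If $P$ is hypoelliptic, there exists $c>0$ such that
\begin{equation} \label{eqn:hypo}
|P^{(\alpha)}(\xi)|\lesssim(1+|\xi|)^{-c}(1+|P(\xi)|), \qquad \alpha\neq0.
\end{equation}
When $n=1$, every $P$ is hypoelliptic.

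We say that $P$ is \emph{complete} if there is no non-zero $\eta\in\R^n$
such that $\eta\cdot\nabla P\equiv0$. After a linear change of variables,
any $P$ is a complete polynomial in $\xi_1,\ldots,\xi_k$ for some
$k\leq n$. We call this polynomial on $\R^k$ the \emph{reduced
polynomial} of $P$; it is unique up to a linear change of variables.

\begin{lemma} \label{lemma:complete}
If $P$ is complete, then $\Pt(\xi)\gtrsim|\xi|^{1/m}$.
\end{lemma}

\begin{proof}
Give the span of the polynomials $P^{(\alpha)}$ the norm
$\|Q\|=\widetilde Q(0)$. Translation by $\xi$ acts on this finite
dimensional space as $\tau_\xi=\exp(\xi\cdot\nabla)$. Since
$\|\tau_\xi P^{(\alpha)}\|\leq\Pt(\xi)$, we have that
$\|\tau_\xi\|\lesssim\Pt(\xi)$. By nilpotence,
\[ \xi\cdot\nabla=\sum_{k=1}^m\frac{(-1)^{k+1}}{k}(\tau_\xi-I)^k. \]
By completeness the linear map $\xi\mapsto\xi\cdot\nabla P$ is injective,
and so $|\xi|\lesssim\|\xi\cdot\nabla P\|\lesssim\Pt(\xi)^m$.
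\end{proof}

\section{Weak and strong domains}
\label{section:domains}

We give $W_P(\Omega)$ the norm
$\|u\|_{L^2(\Omega)}+\|P(D)u\|_{L^2(\Omega)}$.

\begin{definition}
The polynomial $P$ is of local type if $\vp u\in W_P(\Omega)$ whenever
$\Omega$ is open, $u\in W_P(\Omega)$ and $\vp\in C_c^\infty(\Omega)$.
\end{definition}

The next result is due to H\"ormander~\cite{H55}. We give the proof so
that both halves of our main theorem are available in one place.

\begin{prop} \label{prop:sufficient}
If the reduced polynomial of $P$ is hypoelliptic, then $P$ is of local
type. If $P$ is of local type, then $H_P(\Omega)=W_P(\Omega)$ for every
open set $\Omega$.
\end{prop}

\begin{proof}
Suppose that $P$ is a hypoelliptic polynomial in
$\xi'=(\xi_1,\ldots,\xi_k)$. Then \eqref{eqn:hypo} holds with $|\xi'|$ in
place of $|\xi|$, and $\Pt\approx1+|P|$. Fix $u\in W_P(\Omega)$, and call
$s\geq0$ admissible if $(1+|\xi'|)^{-s}\Pt\,\widehat{\vp u}\in L^2$ for
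all $\vp\in C_c^\infty(\Omega)$. Clearly $s=m$ is admissible. If
$\vp_1\in C_c^\infty(\Omega)$ equals $1$ near $\supp\vp$, then
\[ P(D)(\vp u)=\vp P(D)u+\sum_{\alpha\neq0}\frac{D^\alpha\vp}{\alpha!}
P^{(\alpha)}(D)(\vp_1u). \]
If $s$ is admissible, then by~\eqref{eqn:hypo} the Fourier transform of
the sum, multiplied by $(1+|\xi'|)^{c-s}$, is in $L^2$. Hence
$\max(s-c,0)$ is admissible. After finitely many steps we get that $0$ is
admissible, so $P$ is of local type.

Now let $P$ be of local type, and fix $u\in W_P(\Omega)$ and $\eta>0$.
Let $\{\vp_j\}_{j\geq1}\subset C_c^\infty(\Omega)$ be a locally finite
partition of unity. Each $\vp_ju$ is a compactly supported element of
$W_P(\Omega)$, and convolution commutes with $P(D)$. We can therefore
mollify it to get $u_j\in C_c^\infty(\Omega)$ within $2^{-j}\eta$ of
$\vp_ju$ in $W_P(\Omega)$, in such a way that the supports remain locally
finite. Then $\sum u_j$ is smooth and is within $\eta$ of $u$.
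\end{proof}

To prove the converse we need a way to recognize the smooth elements of
$W_P(\Omega)$. Let $\Omega_0$ be a bounded open set, let
$K\subset\Omega_0$ be a compact set of measure zero, and let
$\Omega=\Omega_0\setminus K$. Given $u\in W_P(\Omega)$, let $f$ denote
$P(D)u$ computed in $\Omega$. We regard $u$ and $f$ as elements of
$L^2(\Omega_0)$, and we define the \emph{charge} of $u$ to be the
distribution
\[ \Lambda u=P(D)u-f\in\mathcal D'(\Omega_0). \]
It is supported in $K$, so we may also regard it as a distribution on
$\R^n$.

\begin{lemma} \label{lemma:charge}
With this notation, the following are true.
\begin{enumerate}
\item The map $\Lambda:W_P(\Omega)\to\B^*$ is bounded.
\item If $\mu\in\B^*$ is supported in $K$, then there exists
$u\in L^2(\Omega)$ such that $P(D)u=0$ in $\Omega$ and $\Lambda u=\mu$.
\item Suppose that $P(\zeta_j)=0$, $|\zeta_j|\to\infty$, and
$\im\zeta_j$ is bounded. Then $\widehat{\Lambda u}(\zeta_j)\to0$ for every
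$u\in C^\infty(\Omega)\cap W_P(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(\Omega_0)$ equal to $1$ near $K$, and extend $u$
and $f$ by zero. Then $\Lambda u=\chi(P(D)u-f)$ on $\R^n$, which gives~(1).

To prove (2), note that by~\eqref{eqn:hormander},
$|(\mu,\vp)|\lesssim\|\overline P(D)\vp\|_2$ for
$\vp\in C_c^\infty(\Omega_0)$. By the Riesz representation theorem there
exists $u\in L^2(\Omega_0)$ such that
$(u,\overline P(D)\vp)=(\mu,\vp)$ for all such $\vp$. Thus $P(D)u=\mu$ in
$\Omega_0$, and so $f=0$ and $\Lambda u=\mu$.

Finally, suppose that $u$ is smooth in $\Omega$. The coefficients of the
commutator $[P(D),\chi]$ have compact support in $\Omega$, so
$F=\chi f+[P(D),\chi]u$ is a compactly supported $L^2$ function. Since
$\Lambda u=P(D)(\chi u)-F$, we have that
$\widehat{\Lambda u}(\zeta_j)=-\hat F(\zeta_j)$. The functions
$e^{x\cdot\im\zeta_j}F$ lie in a compact subset of $L^1$ and
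$|\re\zeta_j|\to\infty$, so (3) follows from the Riemann--Lebesgue lemma.
\end{proof}

\section{Growth at infinity}
\label{section:growth}

In this section and the next we assume that
\begin{equation} \label{eqn:standing}
P \text{ is complete and not hypoelliptic, and }
\int_{\R^n}\Pt(\xi)^{-2}\,d\xi=\infty.
\end{equation}
In particular, $n\geq2$. The case when the integral is finite is much
easier, and we postpone it to Section~\ref{section:H=W}.

Our first goal is to find a region that accounts for the rate at which
this integral diverges. As in Atiyah~\cite{A}, we use Hironaka's
theorem~\cite{Hi}. We need it in the following form;
see~\cite[Theorem~2.3]{W}.

\begin{theorem} \label{thm:hironaka}
Let $G\not\equiv0$ be real analytic near $0\in\R^n$, with $G(0)=0$. Then
there is a proper analytic map $\pi$ from an $n$-dimensional real
analytic manifold to a neighborhood of $0$ with these properties: $\pi$
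is an analytic isomorphism over the set $\{G\neq0\}$, and every zero of
$G\circ\pi$ is the center of a coordinate chart in which $G\circ\pi$ and
the Jacobian of $\pi$ are each a monomial times a non-vanishing analytic
function.
\end{theorem}

\begin{lemma} \label{lemma:chart}
There exist positive integers $d$, $b$ and $h$ with $h\geq b$, a closed
ball $Y\subset\R^{n-1}$, a number $t_0>0$, and an injective map
$\Xi:[t_0,\infty)\times Y\to\R^n$, such that $t^{-2d}\,\Xi(t,y)$ is an
analytic function of $(1/t,y)$ near $[0,1/t_0]\times Y$, and
\begin{equation} \label{eqn:chart}
|\Xi(t,y)|\approx t^d, \qquad \Pt(\Xi(t,y))^2\approx t^b, \qquad
|\det\Xi'(t,y)|\approx t^{h-1}.
\end{equation}
Furthermore, if we let $a=(h-b)/d$, then
\begin{equation} \label{eqn:critical}
\int_{\R^n}(1+|\xi|)^{-s}\Pt(\xi)^{-2}\,d\xi<\infty
\quad\text{for every } s>a.
\end{equation}
\end{lemma}

\begin{proof}
Make the inversion $\xi=z/|z|^2$; its Jacobian has absolute value
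$|z|^{-2n}$. The function $F(z)=|z|^{4m}\Pt(z/|z|^2)^2$ is a polynomial
that is positive for $z\neq0$. Apply Theorem~\ref{thm:hironaka} to
$G=|z|^2F$, whose only real zero is the origin. Convergent power series
have unique factorization, so near the center of each chart both
$|\pi|^2$ and $F\circ\pi$ are monomials times units. The exponents of the
first are even, since it is non-negative. Therefore, we can cover the
compact set $\pi^{-1}(0)$ by finitely many coordinate cubes, with
coordinates $y_1,\ldots,y_n$, on each of which $\xi=\pi/|\pi|^2$
satisfies
\[ |\xi|\approx\prod_i|y_i|^{-d_i}, \quad
\Pt(\xi)^2\approx\prod_i|y_i|^{-b_i}, \quad
\Big|\det\frac{\partial\xi}{\partial y}\Big|
\approx\prod_i|y_i|^{-h_i-1}. \]
Here the exponents are integers and $d_i\geq0$. If $d_i=0$, then $\pi$
does not vanish at a generic point of $\{y_i=0\}$, and so $b_i=0$ and
$h_i=-1$.

Since $\pi$ is proper, these cubes account for all large $\xi$. The
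integral of $|\xi|^{-s}\Pt^{-2}$ over the part that comes from one cube
is finite if and only if $sd_i>h_i-b_i$ for every $i$. This is automatic
if $d_i=0$. Hence \eqref{eqn:critical} holds if $a$ is the maximum of
$(h_i-b_i)/d_i$ over all of the cubes and all $i$ such that $d_i>0$.
By~\eqref{eqn:standing}, $a\geq0$.

Fix a cube and an index $i$ for which the maximum is attained, and let
$(d,b,h)=(d_i,b_i,h_i)$. Let $t=1/y_i$ be large and positive, and
restrict the remaining coordinates to a small closed ball $Y$ on which
none of them vanishes. Then $\xi$, as a function of these variables, is
the desired map $\Xi$. By Lemma~\ref{lemma:complete} we have $b\geq1$,
and $h\geq b$ since $a\geq0$.
\end{proof}

For $T\geq t_0$ define
\[ E_T=\Xi([T,2T]\times Y). \]
By~\eqref{eqn:chart}, $|E_T|\approx T^h$, and on $E_T$ we have
$|\xi|\approx T^d$ and $\Pt^2\approx T^b$.

If $p$ is a non-zero polynomial, then $p\circ\Xi$ does not vanish
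identically. Hence there exist an integer $v(p)$ and an analytic function
$p_*\not\equiv0$ on $Y$ such that
\begin{equation} \label{eqn:valuation}
p(\Xi(t,y))=t^{v(p)}\big(p_*(y)+O(1/t)\big)
\end{equation}
uniformly on $Y$. Let $v(0)=-\infty$. Then $v(pq)=v(p)+v(q)$,
$v(p+q)\leq\max(v(p),v(q))$, and $v(\overline p)=v(p)$. Define
\[ \|p\|_T=\Big(\frac1{|E_T|}\int_{E_T}|p(\xi)|^2\,d\xi\Big)^{1/2}, \]
and let $\mathcal P_N$ be the space of polynomials of degree at most $N$.

\begin{lemma} \label{lemma:norms}
For each $N$ there is a basis $\{p_l\}$ of $\mathcal P_N$ such that for
all large $T$ and all $p=\sum c_lp_l$,
\[ \|p\|_T\approx\sup_{E_T}|p|\approx\sum_l|c_l|\,T^{v(p_l)}. \]
\end{lemma}

\begin{proof}
The subspaces $\{p\in\mathcal P_N:v(p)\leq k\}$ are nested and have
trivial intersection. Choose the basis so that each of them is spanned by
a part of it. Then the functions $(p_l)_*$ that belong to a given value
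of $v$ are linearly independent. It follows that the functions
$\tau^{v(p_l)}(p_l)_*(y)$ are linearly independent on $[1,2]\times Y$.
By~\eqref{eqn:valuation} they are the uniform limits of
$T^{-v(p_l)}p_l(\Xi(T\tau,y))$ as $T\to\infty$. Since the Jacobian of
$\Xi$ is comparable to a constant on $[T,2T]\times Y$, the lemma follows
from the equivalence of norms in finite dimensions.
\end{proof}

The next lemma is the reason for our choice of $\Xi$. If differentiation
increased $v$, then $E_T$ would be very thin, and by thickening it we
would get a set that violates~\eqref{eqn:critical}. Below,
$e_1,\ldots,e_n$ is the standard basis of $\R^n$.

\begin{lemma} \label{lemma:thick}
Given $0\leq\lambda\leq1$, suppose that $\Pt(\xi+\eta)^2\lesssim T^b$
whenever $\xi\in E_T$ and $|\eta|\leq T^\lambda$. Then for every
polynomial $p$ and every $j$,
\[ v(\partial_jp)\leq v(p)-\lambda. \]
In particular, we always have $v(\partial_jp)\leq v(p)$, and $v(p)\geq0$
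if $p\neq0$.
\end{lemma}

\begin{proof}
We may assume that $\partial_jp\neq0$. Let $k=v(p)-v(\partial_jp)$.
Choose a closed ball $Y'\subset Y$ on which $(\partial_jp)_*$ does not
vanish, and let $E'=\Xi([T,2T]\times Y')$. Then $|E'|\approx T^h$, and
for large $T$ we have $\partial_jp\neq0$ and
$|p|\lesssim T^k|\partial_jp|$ on $E'$.

Suppose that a line parallel to $e_j$ meets $E'$. The restriction of $p$
to it is a non-constant polynomial $q$ in one variable. If $r_i$ are its
complex roots, then $q'(r)/q(r)=\sum(r-r_i)^{-1}$. Hence each point of
$E'$ on this line is within $CT^k$ of a root, and so the intersection of
$E'$ with the line has length at most $CT^k$. Let
$S=\{\xi+re_j:\xi\in E',\,0\leq r\leq T^\lambda\}$. By Fubini's theorem,
\[ T^\lambda|E'|=\int_S\int_0^{T^\lambda}
\mathbf 1_{E'}(\xi-re_j)\,dr\,d\xi\lesssim T^k|S|. \]
On $S$ we have $|\xi|\lesssim T^d$ and $\Pt^{-2}\gtrsim T^{-b}$.
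Therefore, by~\eqref{eqn:critical}, $|S|\lesssim T^{b+ds}$ for every
$s>a$. If we let $T\to\infty$ and then $s\to a$, we get
$\lambda+h\leq k+b+da=k+h$. Thus $k\geq\lambda$.

By~\eqref{eqn:temperate} the hypothesis always holds for $\lambda=0$.
Some derivative of a non-zero polynomial $p$ is a non-zero constant, and
so $v(p)\geq0$.
\end{proof}

\begin{corollary} \label{cor:bounded}
There exist linearly independent real linear forms
$\ell_1,\ldots,\ell_k$, $k\geq0$, such that $v(p)\leq0$ if and only if
$p\in\C[\ell_1,\ldots,\ell_k]$.
\end{corollary}

\begin{proof}
The set $\mathcal R=\{p:v(p)\leq0\}$ is an algebra, and it is closed
under conjugation and differentiation. The linear forms in it therefore
have a real basis $\xi'=(\ell_1,\ldots,\ell_k)$, which we complete to a
system of coordinates $(\xi',\xi'')$. Suppose that
$\mathcal R\setminus\C[\xi']$ is not empty, and let $p$ be an element of
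least degree. Then all of the first derivatives of $p$ are in $\C[\xi']$,
so every second derivative of $p$ that involves $\xi''$ is zero. Hence
$p=\ell(\xi'')+q(\xi')$, where $\ell$ is a linear form. But then
$\ell\in\mathcal R$, so $\ell=0$, a contradiction.
\end{proof}

We can now select the zeros of $P$ that we will use. For what follows it
is essential that the exponent $\gamma$ does not depend on $N$.

\begin{prop} \label{prop:zeros}
There exist $\zeta_0\in\C^n$ and $\gamma>0$, and for each large $T$ a
zero $\zeta_T$ of $P$, such that
\begin{equation} \label{eqn:size}
T^{1/2}\lesssim|\zeta_T|\lesssim T^d, \qquad
|\im(\zeta_T-\zeta_0)|\lesssim T^{-\gamma}.
\end{equation}
Moreover, given $N$, for all large $T$ and all $p\in\mathcal P_N$,
\begin{equation} \label{eqn:evaluate}
|p(\zeta_T)-p(\zeta_0)|\leq C_NT^{-\gamma}\|p\|_T, \qquad
|p(\zeta_0)|\leq C_N\|p\|_T.
\end{equation}
\end{prop}

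\begin{proof}
Since $v(p_l)\geq0$, the second inequality in~\eqref{eqn:evaluate}
follows from Lemma~\ref{lemma:norms} for any $\zeta_0$. By the same
lemma, to get the first it is enough to show that for each non-zero
polynomial $p$,
\begin{equation} \label{eqn:single}
|p(\zeta_T)-p(\zeta_0)|\leq C_pT^{v(p)-\gamma}.
\end{equation}
By Lemma~\ref{lemma:thick} there are two cases.

\medskip

Suppose first that $v(\partial_jP)<v(P)$ for every $j$. Then
$v(P^{(\alpha)})\leq v(P)-1$ for all $\alpha\neq0$. Also $2v(P)\leq b$,
since $|P|\leq\Pt$. If $\xi\in E_T$ and $|\eta|\leq T^{1/m}$, then by
Taylor's formula,
\[ \Pt(\xi+\eta)\lesssim|P(\xi)|+(1+|\eta|)^m\sum_{\alpha\neq0}
|P^{(\alpha)}(\xi)|\lesssim T^{v(P)}\leq T^{b/2}. \]
We may therefore apply Lemma~\ref{lemma:thick} with $\lambda=1/m$.
Because $v$ takes integer values, each differentiation lowers it by at
least one. Hence $v(p)\geq\deg p$ for all $p\neq0$.

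Since $P$ is not hypoelliptic, the semi-algebraic set~\eqref{eqn:zeros}
is unbounded for some $A$. By the curve selection lemma it contains a
semi-algebraic curve $\zeta(r)$, defined for large $r$, with
$|\zeta(r)|=r$. A bounded semi-algebraic function of $r$ has a Puiseux
expansion at infinity with no positive powers. (See~\cite{BCR}
or~\cite[Appendix~A]{H83}.) Thus $\im\zeta(r)=\eta_0+O(r^{-c})$ for some
$\eta_0\in\R^n$ and $0<c\leq1$. Let $\zeta_T=\zeta(T^{1/2})$,
$\zeta_0=i\eta_0$ and $\gamma=c/2$. Then \eqref{eqn:size} holds.
Inequality~\eqref{eqn:single} is trivial if $p$ is constant. Otherwise
$v(p)\geq\deg p\geq1$, and its left-hand side is at most
$C_pT^{v(p)/2}\leq C_pT^{v(p)-1/2}$.

\medskip

Now suppose that $v(\partial_jP)=v(P)$ for some $j$. Fix $y_0\in Y$ such
that $(\partial_jP)_*(y_0)\neq0$, and let $\xi(t)=\Xi(t,y_0)$.
By~\eqref{eqn:valuation} and Lemma~\ref{lemma:thick}, the coefficients of
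\[ r\mapsto t^{-v(P)}P(\xi(t)+re_j) \]
converge, with error $O(1/t)$, to those of a polynomial whose linear
coefficient is not zero. Let $r_0\in\C$ be a root of the limit. Its
multiplicity is at most $m$, so by Rouch\'e's theorem, for large $t$
there exists $r(t)=r_0+O(t^{-1/m})$ such that $\zeta(t)=\xi(t)+r(t)e_j$
is a zero of $P$.

Let $\ell_i$ be the forms in Corollary~\ref{cor:bounded}. Since
$v(\ell_i)=0$ and they are linearly independent, there exists
$\xi_0\in\R^n$ such that $\ell_i(\xi(t))=\ell_i(\xi_0)+O(1/t)$ for all
$i$. Let
\[ \zeta_T=\zeta(T^{1/2}), \qquad \zeta_0=\xi_0+r_0e_j, \qquad
\gamma=\frac1{2m}. \]
Then $|\zeta_T|\approx T^{d/2}$ and \eqref{eqn:size} holds. If $v(p)=0$,
then $p$ is a polynomial in the $\ell_i$, and \eqref{eqn:single} holds
because $\ell_i(\zeta_T-\zeta_0)=O(T^{-\gamma})$. If $v(p)\geq1$, we
expand $p$ in a Taylor series about $\xi(t)$ and use
Lemma~\ref{lemma:thick} to get $|p(\zeta(t))|\leq C_pt^{v(p)}$. The
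left-hand side of~\eqref{eqn:single} is then again at most
$C_pT^{v(p)/2}\leq C_pT^{v(p)-1/2}$.
\end{proof}

\section{Thin sets}
\label{section:thin}

We continue to assume~\eqref{eqn:standing}. We will obtain the set $K$ by
repeatedly moving a measure a short distance in $\B^*$, each time onto a
smaller set on which one more exponential is close to
$e^{ix\cdot\zeta_0}$. This scheme is familiar from the theory of thin
sets in harmonic analysis: see Kaufman~\cite{K} and Lev and
Olevskii~\cite{LO}. The smaller set will consist of many tiny balls whose
number is close to critical, as in the homogenization of perforated
domains~\cite{CM}. The following proposition is the inductive step.

\begin{prop} \label{prop:step}
Let $\zeta_0$ be as in Proposition~\ref{prop:zeros}. Given a bounded open
set $U$, a non-negative, non-zero function $\mu\in C_c^\infty(U)$, and
$\eta>0$, there exist:
\begin{enumerate}
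\item a set $K'\subset U$ with $|K'|<\eta$ that is a finite union of
disjoint closed balls of radius less than $\eta$;
\item a non-negative function $\mu'\in C_c^\infty(\operatorname{int}K')$
such that $\|\mu'-\mu\|_{\B^*}<\eta$;
\item a zero $\zeta$ of $P$ such that $|\zeta|>1/\eta$ and
$|\im(\zeta-\zeta_0)|<\eta$;
\item a function $w\in C_c^\infty(\R^n)$ such that $\|w\|_\B<\eta$ and
$w(x)=e^{ix\cdot\zeta}-e^{ix\cdot\zeta_0}$ in a neighborhood of $K'$.
\end{enumerate}
\end{prop}

\begin{proof}
We first fix the parameters. Let $0<\beta\leq\min(\gamma,\frac1{4m})$.
Since $da=h-b$, we can choose $s>a$ and $\kappa>0$, and then an integer
$N>m$, such that
\begin{equation} \label{eqn:parameters}
(d+\kappa)s<h-b+\beta, \qquad \kappa N>\frac h2+m(d+\kappa).
\end{equation}
For large $T$ let
\[ \delta=T^{-\beta}, \qquad \ep=T^{-d-\kappa}, \qquad
J=\lceil T^{h-b+\beta}\rceil, \qquad
g(x)=e^{ix\cdot\zeta_T}-e^{ix\cdot\zeta_0}. \]
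We will take $\zeta=\zeta_T$, so that (3) holds for large $T$. Since
$T^h\approx|E_T|\lesssim T^{dn}\leq\ep^{-n}$, we have that
\begin{equation} \label{eqn:volume}
J\ep^n\lesssim T^{\beta-b}.
\end{equation}

\medskip

\emph{Step 1: concentration on slabs.} Let $\rho$ be the $2\pi$-periodic
function that equals $2\pi\delta^{-1}(1-|r|/\delta)_+$ on $[-\pi,\pi]$.
Then $\rho(r)=\sum_{k\in\Z}\rho_ke^{ikr}$, where $\rho_k\geq0$,
$\rho_0=1$ and $\sum\rho_k=2\pi/\delta$. Define
\[ \theta=\re(\zeta_T-\zeta_0), \qquad \nu(x)=\mu(x)\rho(\theta\cdot x). \]
By~\eqref{eqn:temperate},
$\|e^{ix\cdot\xi}\mu\|_{\B^*}\lesssim\Pt(\xi)^{-1}$ for $\xi\in\R^n$.
Since $|\theta|\gtrsim T^{1/2}$, by Lemma~\ref{lemma:complete},
\begin{equation} \label{eqn:slabs}
\|\nu-\mu\|_{\B^*}\lesssim\sum_{k\neq0}\rho_k\Pt(k\theta)^{-1}
\lesssim T^{\beta-\frac1{2m}}\to0.
\end{equation}
By pairing with a fixed test function equal to $1$ on $U$, we see that
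$M=\int\nu\,dx\to\int\mu\,dx>0$. Thus $\nu/M$ is a probability density
bounded by $CT^\beta$.

If $x\in\supp\nu$, then $\theta\cdot x$ is within $\delta$ of $2\pi\Z$,
and so by~\eqref{eqn:size}, $|g(x)|\lesssim\delta+T^{-\gamma}\lesssim\delta$.
Furthermore,
\[ p(D)g(x)=\big(p(\zeta_T)-p(\zeta_0)\big)e^{ix\cdot\zeta_T}
+p(\zeta_0)g(x). \]
Therefore, by~\eqref{eqn:evaluate},
\begin{equation} \label{eqn:jets}
|p(D)g(x)|\lesssim\delta\|p\|_T, \qquad x\in\supp\nu,\quad p\in\mathcal P_N.
\end{equation}

\medskip

\emph{Step 2: random interpolation.} Let $\mathcal H$ be the subspace of
$L^2(\R^n)$ of functions whose Fourier transforms vanish off $E_T$. These
functions are smooth, and $\|f\|_\B^2\approx T^b\|f\|_2^2$ for
$f\in\mathcal H$. Let $q_1,\ldots,q_L$ be a basis of $\mathcal P_N$ that
is orthonormal in $L^2(E_T,(2\pi)^{-n}d\xi)$. For any smooth function $f$
define
\[ A_xf=\big(q_l(D)f(x)\big)_{l=1}^L\in\C^L. \]
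This vector determines the derivatives of $f$ at $x$ up to order $N$.
When we take adjoints or operator norms, we regard $A_x$ as an operator
on $\mathcal H$. By Fourier inversion and orthonormality, $A_xA_x^*=I$.
By Lemma~\ref{lemma:norms},
$\sup_{E_T}|q_l|\approx\|q_l\|_T\approx T^{-h/2}$. Hence, by Plancherel's
theorem and by~\eqref{eqn:jets},
\begin{gather}
\int|A_xf|^2\,\frac{\nu(x)}M\,dx\leq\lambda\|f\|_2^2,
\qquad f\in\mathcal H, \quad \lambda=CT^{\beta-h}, \label{eqn:average}\\
|A_xg|^2\lesssim\delta^2T^{-h}, \qquad x\in\supp\nu. \label{eqn:data}
\end{gather}
Note that $J\lambda\lesssim T^{2\beta-b}\to0$.

Let $x_1,\ldots,x_J$ be independent random points with density $\nu/M$.
We will accept or reject them in order, keeping those at which
interpolation is well conditioned. (This is in the spirit of restricted
invertibility~\cite{BT}, but the argument we need is elementary.) Let
$V_i\subset\mathcal H$ be the span of the ranges of $A_{x_k}^*$ for the
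accepted points with $k\leq i$, and let $\Pi_i$ be the orthogonal
projection onto $V_i$; in particular, $V_0=\{0\}$. We accept $x_i$ if it
lies in the set
\begin{multline*}
G_i=\{x:\|A_x\Pi_{i-1}\|^2\leq\tfrac12,\text{ and } \\
|x-x_k|>4\ep\text{ for every accepted }x_k\text{ with }k<i\}.
\end{multline*}
This set depends only on $x_1,\ldots,x_{i-1}$. We can bound
$\|A_x\Pi_{i-1}\|^2$ by the sum of $|A_xf|^2$ over an orthonormal basis
of $V_{i-1}$, and such a basis has at most $JL$ elements.
By~\eqref{eqn:average}, Chebyshev's inequality and~\eqref{eqn:volume},
\begin{equation} \label{eqn:reject}
\int_{\R^n\setminus G_i}\nu\,dx\lesssim JL\lambda+J\ep^nT^\beta
\lesssim T^{2\beta-b}.
\end{equation}

We now construct $w_i\in V_i$ such that $A_{x_k}w_i=A_{x_k}g$ for every
accepted point with $k\leq i$. Let $w_0=0$. If $x_i$ is rejected, let
$w_i=w_{i-1}$. If it is accepted, let $S=A_{x_i}(I-\Pi_{i-1})$. Then
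\[ SS^*=I-A_{x_i}\Pi_{i-1}A_{x_i}^*\geq\tfrac12I, \]
and so we can define
\[ f_i=S^*(SS^*)^{-1}(A_{x_i}g-A_{x_i}w_{i-1}), \qquad w_i=w_{i-1}+f_i. \]
The function $f_i$ is in $V_i$ and is orthogonal to $V_{i-1}$. Hence
$A_{x_k}f_i=0$ at the points accepted earlier, while
$A_{x_i}f_i=Sf_i=A_{x_i}g-A_{x_i}w_{i-1}$. Thus $w_i$ has the required
property. By orthogonality, in either case,
\[ \|w_i\|_2^2\leq\|w_{i-1}\|_2^2+2|A_{x_i}g-A_{x_i}w_{i-1}|^2. \]
Since $x_i$ is independent of $w_{i-1}$, it follows
from~\eqref{eqn:average} and~\eqref{eqn:data} that
\[ \E\|w_i\|_2^2\leq(1+4\lambda)\E\|w_{i-1}\|_2^2+C\delta^2T^{-h}. \]
Because $J\lambda\to0$, we conclude that
\begin{equation} \label{eqn:primal}
\E\|w_J\|_\B^2\lesssim T^bJ\delta^2T^{-h}\lesssim T^{-\beta}.
\end{equation}

\medskip

\emph{Step 3: the new measure.} Fix a non-negative function
$\vp\in C_c^\infty(B(0,\frac12))$ with integral $1$, and let
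$\vp_\ep(x)=\ep^{-n}\vp(x/\ep)$. Define
\[ X_i=M\,\mathbf 1_{G_i}(x_i)\,\vp_\ep(\cdot-x_i), \qquad
\mu'=\frac1J\sum_{i=1}^JX_i. \]
The conditional expectation of $X_i$ given $x_1,\ldots,x_{i-1}$ is
$Y_i=\vp_\ep*(\nu\mathbf 1_{G_i})$. Convolution with $\vp_\ep$ is a
contraction on $\B^*$, so
\[ \|Y_i-\mu\|_{\B^*}\leq C\|\nu\mathbf 1_{\R^n\setminus G_i}\|_2
+\|\nu-\mu\|_{\B^*}+\|\vp_\ep*\mu-\mu\|_{\B^*}. \]
By~\eqref{eqn:reject}, the square of the first term is at most
$CT^{3\beta-b}$, and $3\beta<1\leq b$. Together with~\eqref{eqn:slabs}
this shows that $\|Y_i-\mu\|_{\B^*}\to0$ as $T\to\infty$, uniformly in
$i$ and in the random points.

The differences $X_i-Y_i$ are martingale differences with values in the
Hilbert space $\B^*$. Since
$|\hat\vp(\ep\xi)|^2\lesssim\ep^{-s}(1+|\xi|)^{-s}$, it follows
from~\eqref{eqn:critical} and~\eqref{eqn:parameters} that
\[ \E\Big\|\frac1J\sum_{i=1}^J(X_i-Y_i)\Big\|_{\B^*}^2
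\leq\frac{M^2}J\|\vp_\ep\|_{\B^*}^2\lesssim\frac{\ep^{-s}}J\to0. \]
Hence $\E\|\mu'-\mu\|_{\B^*}^2\to0$. By this and~\eqref{eqn:primal}, for
each $T$ we can fix the points $x_i\in\supp\nu$ so that
\begin{equation} \label{eqn:outcome}
\|w_J\|_\B+\|\mu'-\mu\|_{\B^*}\to0 \quad\text{as }T\to\infty.
\end{equation}
Let $K'$ be the union of the closed balls of radius $\ep/2$ centered at
the accepted points. These balls are disjoint, and for large $T$ they lie
in $U$. By~\eqref{eqn:volume} and~\eqref{eqn:outcome}, (1) and (2) hold
for large $T$.

\medskip

\emph{Step 4: exact agreement.} The function $g-w_J$ vanishes at each
accepted point, together with its derivatives up to order $N$.
By~\eqref{eqn:outcome}, $\|w_J\|_2\lesssim1$. Hence, by the
Cauchy--Schwarz inequality on $E_T$ and by~\eqref{eqn:size}, the
derivatives of $g-w_J$ of order $N+1$ are bounded on $U$ by
$CT^{h/2+d(N+1)}$. By Taylor's theorem, if $x_i$ is accepted and
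$|\alpha|\leq m$, then
\[ |\partial^\alpha(g-w_J)|\lesssim T^{h/2}\ep^{-|\alpha|}(T^d\ep)^{N+1}
\quad\text{on } B(x_i,2\ep). \]
Fix $\chi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and let
\[ R(x)=\big(g(x)-w_J(x)\big)
\sum_{x_i\text{ accepted}}\chi\Big(\frac{x-x_i}\ep\Big). \]
The balls $B(x_i,2\ep)$ are disjoint, and for large $T$ they are
contained in $U$. Therefore, by~\eqref{eqn:parameters},
\[ \|R\|_\B\lesssim\sum_{|\alpha|\leq m}\|\partial^\alpha R\|_2
\lesssim T^{h/2+m(d+\kappa)-\kappa N}\to0. \]
Finally, fix $\chi_U\in C_c^\infty(\R^n)$ equal to $1$ on $U$, and let
$w=\chi_U(w_J+R)$. Then $w=g$ on $B(x_i,\ep)$ for each accepted point,
and $\|w\|_\B\to0$. Thus (4) also holds for large $T$.
\end{proof}

\begin{theorem} \label{thm:thin}
Suppose that $P$ satisfies~\eqref{eqn:standing}, and let $\Omega_0$ be a
domain. Then there exist a compact, totally disconnected set
$K\subset\Omega_0$ of measure zero, a point $\omega\in\C^n$, and zeros
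$\omega_j$ of $P$ with $|\omega_j|\to\infty$ and $\im\omega_j$ bounded,
such that:
\begin{enumerate}
\item the set $\Omega_0\setminus K$ is connected;
\item there exists $\mu\in\B^*$, supported in $K$, with
$\hat\mu(\omega)\neq0$;
\item for every $\sigma\in\B^*$ supported in $K$,
\[ |\hat\sigma(\omega_j)-\hat\sigma(\omega)|\leq2^{-j}\|\sigma\|_{\B^*}. \]
\end{enumerate}
\end{theorem}

\begin{proof}
The polynomial $\overline P$ also satisfies~\eqref{eqn:standing}, and it
defines the same spaces $\B$ and $\B^*$. We will apply
Proposition~\ref{prop:step} to $\overline P$. Let $\zeta_0$ be the
corresponding point and let $\omega=\overline{\zeta_0}$. Fix a ball $U_0$
whose closure lies in $\Omega_0$, and a non-negative function
$\mu_0\in C_c^\infty(U_0)$ such that $\hat\mu_0(\omega)\neq0$. Any
non-zero, non-negative function with small enough support will do. Fix
$\psi\in C_c^\infty(\R^n)$ equal to $e^{ix\cdot\zeta_0}$ near the closure
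of $U_0$. Then $\hat\sigma(\omega)=(\sigma,\psi)$ for every
$\sigma\in\B^*$ supported in $U_0$. Choose $0<\eta_j\leq2^{-j}$,
$j\geq1$, such that
\begin{equation} \label{eqn:summable}
\|\psi\|_\B\sum_j\eta_j<|\hat\mu_0(\omega)|.
\end{equation}

Given $U_{j-1}$ and $\mu_{j-1}$, apply Proposition~\ref{prop:step} with
$\eta=\eta_j$ to get a set $K_j$, a function $\mu_j$, a zero $\zeta_j$ of
$\overline P$, and a function $w_j$. Let $U_j$ be the interior of $K_j$.
By~\eqref{eqn:summable}, $\hat\mu_j(\omega)\neq0$, so $\mu_j\neq0$ and
the induction can continue.

The sets $K_j$ decrease, and their intersection $K$ is compact, totally
disconnected, and of measure zero. Since $n\geq2$, a domain remains
connected when finitely many disjoint closed balls contained in it are
removed. Thus $\Omega_0\setminus K$ is an increasing union of connected
sets, which proves~(1). The functions $\mu_j$ converge in $\B^*$ to a
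distribution $\mu$ supported in $K$, and (2) follows
from~\eqref{eqn:summable}. Finally, $\omega_j=\overline{\zeta_j}$ is a
zero of $P$, and if $\sigma\in\B^*$ is supported in $K$, then
\[ \hat\sigma(\omega_j)-\hat\sigma(\omega)=(\sigma,w_j). \]
Since $\|w_j\|_\B<2^{-j}$, this proves~(3).
\end{proof}

\section{Hypoellipticity and $H=W$}
\label{section:H=W}

We now drop the assumption~\eqref{eqn:standing} and prove our main
result. We begin with the counter-example for complete polynomials.

\begin{theorem} \label{thm:counter}
Suppose that $P$ is complete and not hypoelliptic, and let $\Omega_0$ be
any bounded domain. Then there exists a compact, totally disconnected set
$K\subset\Omega_0$ of measure zero such that $\Omega=\Omega_0\setminus K$
is a domain and $H_P(\Omega)\neq W_P(\Omega)$. More precisely, there
exists $u\in L^2(\Omega)$ such that $P(D)u=0$ in $\Omega$ and
$u\notin H_P(\Omega)$.
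\end{theorem}

\begin{proof}
Suppose first that $1/\Pt\notin L^2$, and let $K$, $\omega$, $\omega_j$
and $\mu$ be as in Theorem~\ref{thm:thin}. By part (1) of
Lemma~\ref{lemma:charge}, the functional
$u\mapsto\widehat{\Lambda u}(\omega)$ is continuous on $W_P(\Omega)$,
since it is obtained by pairing $\Lambda u$ with a fixed test function.
If $u\in C^\infty(\Omega)\cap W_P(\Omega)$, then by
Theorem~\ref{thm:thin} and part (3) of the lemma,
\[ \widehat{\Lambda u}(\omega)
=\lim_{j\to\infty}\widehat{\Lambda u}(\omega_j)=0. \]
Hence this functional vanishes on $H_P(\Omega)$. On the other hand, by
part (2) of the lemma there is an $L^2$ solution of $P(D)u=0$ in $\Omega$
with $\Lambda u=\mu$, and $\hat\mu(\omega)\neq0$.

\medskip

Now suppose that $1/\Pt\in L^2$. We may assume that $0\in\Omega_0$. Let
$K=\{0\}$; since $n\geq2$, $\Omega$ is connected. The Fourier transform
of an element of $\B^*$ supported at the origin is a polynomial of degree
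less than $m$, so these elements form a finite dimensional space $X$. By
assumption $X$ contains the Dirac mass $\delta_0$. Since $P$ is not
hypoelliptic, it has zeros $\omega_j$ such that $|\omega_j|\to\infty$ and
$\im\omega_j$ is bounded. Let
\[ X_0=\{\sigma\in X:\hat\sigma(\omega_j)\to0\}. \]
This subspace is closed because it is finite dimensional, and it does not
contain $\delta_0$. By Lemma~\ref{lemma:charge}, $\Lambda$ maps
$H_P(\Omega)$ into $X_0$, while $\delta_0$ is the charge of an $L^2$
solution of $P(D)u=0$ in $\Omega$.
\end{proof}

\begin{theorem} \label{thm:main}
Given a non-constant polynomial $P$ on $\R^n$, the following are
equivalent:
\begin{enumerate}
\item $H_P(\Omega)=W_P(\Omega)$ for every open set $\Omega\subset\R^n$;
\item $H_P(\Omega)=W_P(\Omega)$ for every bounded domain
$\Omega\subset\R^n$;
\item the reduced polynomial of $P$ is hypoelliptic;
\item $P$ is of local type.
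\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:sufficient}, (3) implies (4) and (4)
implies~(1). It is immediate that (1) implies~(2). We will show that if
(3) fails, then so does~(2).

After a linear change of variables we may assume that $P(\xi)=P_0(\xi')$,
where $P_0$ is a complete polynomial on $\R^k$ that is not hypoelliptic.
By Theorem~\ref{thm:counter} there exist a bounded domain
$\Omega'\subset\R^k$ and a function
$u_0\in W_{P_0}(\Omega')\setminus H_{P_0}(\Omega')$. If $k=n$ we are
done. Otherwise, let $\Omega=\Omega'\times(0,1)^{n-k}$ and
$u(x',x'')=u_0(x')$. Then $u\in W_P(\Omega)$. Suppose that a sequence
$u_j\in C^\infty(\Omega)\cap W_P(\Omega)$ converged to $u$ in
$W_P(\Omega)$. By Fubini's theorem, after passing to a subsequence we
would have for almost every $x''$ that the smooth functions
$u_j(\cdot,x'')$ belong to $W_{P_0}(\Omega')$ and converge there to
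$u_0$. This contradicts our choice of $u_0$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} concerns a single scalar operator acting in $L^2$.
Our proof uses Plancherel's theorem and inequality~\eqref{eqn:hormander}
in an essential way, and we make no claim about $L^p$ when $p\neq2$. For
systems the answer must be different, since the domain of every first
order system is preserved by multiplication by test functions.
\end{remark}

\section{Applications and examples}
\label{section:applications}

Our first application shows that for complete polynomials the density of
the smooth solutions is as strong as the smoothness of all solutions.

\begin{corollary}
A complete polynomial $P$ is hypoelliptic if and only if for every
bounded domain $\Omega$, the smooth functions in
$\{u\in L^2(\Omega):P(D)u=0\}$ are dense in this space in the $L^2$ norm.
\end{corollary}

\begin{proof}
If $P$ is hypoelliptic, then every solution is smooth. On solutions the
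graph norm equals the $L^2$ norm, so the converse follows from
Theorem~\ref{thm:counter}.
\end{proof}

For two classes of operators our condition can be checked by inspection.

\begin{corollary}
Let $P$ be a non-constant polynomial.
\begin{enumerate}
\item If $P$ is homogeneous, then $H_P(\Omega)=W_P(\Omega)$ for every
open set $\Omega$ if and only if its reduced polynomial is elliptic.
\item Suppose that
$P(D)=\sum a_{jk}\partial_j\partial_k+\sum b_j\partial_j+c$, where the
coefficients are real and $A=(a_{jk})$ is symmetric. Then
$H_P(\Omega)=W_P(\Omega)$ for every open set $\Omega$ if and only if $A$
is positive or negative semi-definite.
\end{enumerate}
\end{corollary}

\begin{proof}
Elliptic polynomials are hypoelliptic, and the real zeros of a
homogeneous polynomial that is not elliptic form an unbounded set. This
proves~(1).

To prove (2), suppose that $A$ is semi-definite of rank $r$. After a
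linear change of variables, $P(D)$ is either an elliptic operator in $r$
variables, or the sum of such an operator and $\partial_{r+1}$. In the
second case it is parabolic in $r+1$ variables, or an ordinary
differential operator if $r=0$. In every case the reduced polynomial is
hypoelliptic. If $A$ is indefinite, there exists $\xi\in\R^n$ such that
$A\xi\cdot\xi=0$ and $A\xi\neq0$. Then for large $t$,
$|P(t\xi)|\lesssim t$ and $|\nabla P(t\xi)|\approx t$. Because the
gradient is unbounded, $t\xi$ tends to infinity in the variables of the
reduced polynomial. That polynomial therefore
violates~\eqref{eqn:hypo}.
\end{proof}

We end with two examples which show that both cases in the proof of
Theorem~\ref{thm:counter} occur.

\begin{example} \label{example:plane}
Let $P(\xi)=\xi_1\xi_2$ on $\R^2$. Then
$\Pt^2=(1+\xi_1^2)(1+\xi_2^2)$, so $1/\Pt\in L^2$. Let $\Omega$ be the
punctured unit disk and let $u$ be the characteristic function of the
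first quadrant. Then $P(D)u=0$ in $\Omega$ and $\Lambda u=-\delta_0$, and
so $u\in W_P(\Omega)\setminus H_P(\Omega)$.
\end{example}

\begin{example}
If $1/\Pt\notin L^2$, then nothing is gained by removing a point. For
by~\eqref{eqn:temperate}, the polynomials $p$ such that $p/\Pt\in L^2$
form a finite dimensional space that is invariant under translation, and
hence under differentiation. Since it does not contain the constants, it
is trivial. Thus a point carries no charge, and removing it does not
change $W_P$.

This is the situation for the Schr\"odinger operator in every dimension.
If $P(\tau,\xi)=\tau+|\xi|^2$, then
$\Pt^2\approx1+|\xi|^2+(\tau+|\xi|^2)^2$, and
\[ \int_\R\Pt(\tau,\xi)^{-2}\,d\tau\approx(1+|\xi|)^{-1}, \]
which is not integrable. It is also the situation for the wave operator
$P(\tau,\xi)=\tau^2-|\xi|^2$ in two or more space dimensions. There
$\Pt\approx1+|\xi|$ on the set $\{|\tau-|\xi||\leq1\}$, and
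$(1+|\xi|)^{-2}$ is not integrable. For these operators $H=W$ fails on
the complement, in a ball, of the set constructed in
Theorem~\ref{thm:thin}. For the heat operator, in contrast, it holds on
every open set.
\end{example}

\end{document}
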